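# Quotients of arbitrary positroids: a complete criterion and its complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rizer and Yip determined which cyclic shifts of a decorated permutation give *nonnegatively representable* elementary quotients of positroids. We remove the representability hypothesis, which answers a question of Chen, Fei, Gao, Sun and Zhang in full. We then remove the hypothesis that the ranks are consecutive: if two positroids have ranks differing by $d$, the quotient relation can be tested on $d+1$ cyclic intervals at a time, and $d+1$ is optimal. The test runs in polynomial time for each fixed $d$, and we prove that the problem is coNP-complete when $d$ is unrestricted. Finally, we give a positively oriented flag matroid with no nonnegative representation, answering a question of Boretsky, Eur and Williams.

## 1. Introduction

A *positroid* is a matroid on $E=[n]$ represented by a real matrix of full row rank with nonnegative maximal minors [Pos]. A matroid $M$ is a *quotient* of $N$, written $M\le_q N$, if every circuit of $N$ is a union of circuits of $M$. The quotient is *elementary* if the ranks differ by one. It is *nonnegatively representable* if $M$ and $N$ are represented by subspaces $V\subseteq W$ that both have nonnegative Plücker coordinates.

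Oh [Oh, §7] asked for a combinatorial criterion for one positroid to be a quotient of another.

### Previous results

- Benedetti and Knauer [BK] gave a criterion when both matroids are lattice path matroids.
- Chen, Fei, Gao, Sun and Zhang [CFGSZ] gave a criterion when $N$ is uniform, completing work of Benedetti, Chavez and Tamayo [BCT]. They also disproved a general criterion conjectured by Oh and Xiang [OX].
- It was conjectured in [BCT], and proved in [CFGSZ, Theorem 3.4], that every elementary quotient of positroids is given by a cyclic shift $\rho_A$ of the decorated permutation $\pi$. Not every shift gives a quotient. The question in [CFGSZ, Remark 3.6] asks for a concise description, based solely on $\pi$, of the sets $A$ that do.
- Boretsky, Eur and Williams [BEW, §7] gave a test for nonnegatively representable elementary quotients. Rizer and Yip [RY, Theorems 4.26 and 5.12] listed these quotients and their sets $A$ explicitly.

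The representability hypothesis in [RY] is restrictive. As noted there, the uniform matroid $U_{k,n}$ has $2^k-1$ nonnegatively representable elementary quotients, but at least $\sum_{i<k}\binom ni$ elementary positroid quotients. To my knowledge, no criterion for arbitrary positroids was known, even for consecutive ranks.

### Notation

Integers are identified with their residues in $[n]$. An *arc* is the set of residues of an integer interval with at most $n$ elements. We write $(a,b)$ for the integer interval $[a+1,b-1]$.

For a positroid $N$ and $t\in\mathbb Z$, let $f(t)$ be the least $s\ge t$ such that $t\in\operatorname{cl}_N[t+1,s]$. Then $f$ is a bijection of $\mathbb Z$ with $t\le f(t)\le t+n$ and $f(t+n)=f(t)+n$. Every such bijection comes from exactly one positroid [Pos, KLS].

The *decorated permutation* $\pi$ of $N$ is $f$ modulo $n$. A fixed point is overlined if $f(t)=t$ and underlined if $f(t)=t+n$. The rank $k$ of $N$ and the ranks of its arcs are

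$$
k=\frac1n\sum_{t=1}^n\bigl(f(t)-t\bigr),\qquad r[a,b]=\#\{t\in[a,b]: f(t)>b\}. \tag{1}
$$

For $A\subsetneq[n]$, the *cyclic shift* $\rho_A(\pi)$ keeps the entries in the positions of $A$, moves the other entries cyclically one step to the right, and overlines every resulting fixed point outside $A$.

### New results

**Theorem A.** Let $N$ be a positroid, with $\pi,f,k,r$ as above, and let $A\subsetneq[n]$. List the integers whose residues are not in $A$ as $\cdots<b_0<b_1<\cdots$. Put $c_i=f(b_i)$ and $\ell=n-|A|$. The positroid of $\rho_A(\pi)$ is an elementary quotient of $N$ if and only if the following three conditions hold.

**(A1)** For all $i$, we have $b_{i+1}\le c_i<c_{i+1}$.

**(A2)** If $i<j<i+\ell$, $c_i<b_{j+1}$ and $c_j<b_{i+1}+n$, then
$$r[b_{i+1},c_i]+r[b_{j+1},c_j]+k\;>\;r[b_{i+1},c_j]+r[b_{j+1},c_i+n].$$

**(A3)** If $i<j<i+\ell$, $b_j<c_i$ and $b_i+n<c_j$, then
$$r(b_i,c_i)+r(b_j,c_j)\;\ge\;k+r(b_j,c_i)+r(b_i+n,c_j).$$

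The sets $A$ satisfying (A1)–(A3) are in bijection with the positroids that are elementary quotients of $N$.

By (1), the conditions involve only $\pi$ and $A$, and they can be checked with $O(n^2)$ arithmetic operations. This answers the question of [CFGSZ].

Rizer and Yip attach to a positroid $P$ the decorated permutation that we attach to $P^*$. Since $P\le_qQ$ is equivalent to $Q^*\le_qP^*$, Theorem A applies verbatim to their permutations, with $k=n-\operatorname{rank}P$. It gives all positroids $Q$ of which $P$ is an elementary quotient, whereas [RY] gives the nonnegatively representable pairs.

**Theorem B.** Let $M,N$ be positroids on $E=[n]$ with $d=\operatorname{rank}N-\operatorname{rank}M\ge0$. Then $M\le_qN$ if and only if
$$r_N(X)-r_M(X)\;\le\;r_N(E\setminus Y)-r_M(E\setminus Y) \tag{2}$$
for all disjoint $X,Y$ such that $X$ is a union of $p$ arcs, $Y$ is a union of $q$ arcs, and $p+q\le d+1$. For every $d$, the bound $d+1$ is best possible.

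The quotient relation can therefore be decided from the two decorated permutations in time $n^{O(d+1)}$. The next theorem shows that some dependence on $d$ is necessary.

**Theorem C.** Given two decorated permutations, it is coNP-complete to decide whether their positroids satisfy $M\le_qN$. It is also coNP-complete to decide whether $(M,N)$ is a positively oriented flag matroid.

Thus Oh's question has a polynomial-time answer for each fixed rank difference, and has none in general unless $\mathrm P=\mathrm{NP}$.

For consecutive ranks, every positively oriented flag matroid is nonnegatively representable [BEW]. The same paper asks whether this holds for arbitrary ranks [BEW, Question 1.6]. Part (i) below shows that it does not. Part (ii) shows that general quotients cannot be obtained by iterating Theorem A, a point left open in [BCT, §3].

**Theorem D.**

(i) There is a positively oriented flag matroid of ranks $(2,4)$ on $[6]$ that is not nonnegatively representable.

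(ii) There are positroids $M\le_qN$ of ranks $(3,5)$ on $[8]$ for which no positroid $L$ of rank $4$ satisfies $M\le_qL\le_qN$.

## 2. Preliminaries

### Quotients

For matroids $M,N$ on $E$, put $\Delta=r_N-r_M$ and $d=\Delta(E)$. The following are equivalent [Ox, §7.3]:

- $M\le_qN$;
- $\Delta$ is weakly increasing under inclusion;
- $\operatorname{cl}_N(X)\subseteq\operatorname{cl}_M(X)$ for all $X$;
- every flat of $M$ is a flat of $N$;
- no circuit of $N$ meets a cocircuit of $M$ in exactly one element.

The last form holds because a set is a union of circuits exactly when it meets no cocircuit in a single element.

The dual rank function is $r^*(Y)=|Y|+r(E\setminus Y)-r(E)$. Hence
$$\Delta^*(Y):=r_{M^*}(Y)-r_{N^*}(Y)=d-\Delta(E\setminus Y). \tag{3}$$
Likewise, for disjoint sets $Y_1,Y_2$ in any matroid,
$$r^*(Y_1)+r^*(Y_2)-r^*(Y_1\cup Y_2)=r(E\setminus Y_1)+r(E\setminus Y_2)-r(E)-r\bigl(E\setminus(Y_1\cup Y_2)\bigr). \tag{4}$$

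Pairwise disjoint sets are *skew* if the rank of their union is the sum of their ranks. Equivalently, every circuit inside their union lies in one of them. Subsets of skew sets are skew.

### Positroids

We use two standard facts [Oh, ARW16].

**(P1)** The dual of a positroid is a positroid.

**(P2)** A matroid of rank $k$ on $[n]$ is a positroid if and only if its bases are exactly the $k$-sets $B$ with $|B\cap I|\le r(I)$ for every arc $I$.

In the variables $h_t=|B\cap[1,t]|$, the conditions in (P2), together with $0\le h_t-h_{t-1}\le1$, are difference constraints with integer bounds. So $r(X)=\max_B|B\cap X|$ is the value of a totally unimodular linear program. In particular, the rank of any set can be computed from $\pi$ in polynomial time.

The next lemma goes back to da Silva [dS]; see also [ARW17].

**Lemma 1.** Let $C$ be a circuit and $D$ a cocircuit of a positroid, with $C\cap D=\emptyset$. Then there are no distinct elements $a,b,a',b'$ in cyclic order with $a,a'\in C$ and $b,b'\in D$.

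*Proof.* Suppose there are. The hyperplane $H=E\setminus D$ contains $C$. Extend $C\setminus\{a\}$ to a basis $Z\cup\{a'\}$ of $H$, where $a'\notin Z$. Since $C$ is the fundamental circuit of $a$, the set $Z\cup\{a\}$ is also a basis of $H$.

Thus $Zab$, $Zab'$, $Za'b$ and $Za'b'$ are bases of the positroid, while $Zaa'$ is not. In the Plücker relation
$$p_{Zaa'}\,p_{Zbb'}=p_{Zab}\,p_{Za'b'}+p_{Zab'}\,p_{Za'b}$$
for a nonnegative representation, the left side is zero and the right side is positive. This is a contradiction. ∎

We also need the two-arc case of the rank formula of Mcalmon and Oh [MO].

**Lemma 2.** Let $X_1,Y_1,X_2,Y_2$ be consecutive arcs, possibly empty, that partition $E$. In any positroid,
$$r(X_1\cup X_2)=\min\bigl\{r(X_1)+r(X_2),\ \ r(E\setminus Y_1)+r(E\setminus Y_2)-r(E)\bigr\}.$$

*Proof.* Both terms are upper bounds, by submodularity. If the first bound is strict, some circuit inside $X_1\cup X_2$ meets both $X_1$ and $X_2$. If the second is strict, then by (4) some cocircuit inside $Y_1\cup Y_2$ meets both $Y_1$ and $Y_2$. By Lemma 1, these cannot both happen. ∎

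### Oriented flags

Following [BEW], positroids $M,N$ of ranks $k'<k$ form a *positively oriented flag matroid* if they satisfy the incidence-Plücker relations at the level of signs. Explicitly, for $|I|=k'-1$ and $|J|=k+1$, let
$$\Gamma(I,J)=\{j\in J\setminus I:\ I\cup\{j\}\text{ is a basis of }M,\ \ J\setminus\{j\}\text{ is a basis of }N\}.$$
Whenever $\Gamma(I,J)$ is nonempty, the sign
$$(-1)^{\#\{s\in J\,:\,s<j\}+\#\{s\in I\,:\,s>j\}}$$
must take both values as $j$ ranges over it.

The nonempty sets $\Gamma(I,J)$ are exactly the nonempty intersections of a circuit of $N$ with a cocircuit of $M$. Here the circuit is the unique one in $J$, and the cocircuit is $E\setminus\operatorname{cl}_M(I)$. So the sign condition implies $M\le_qN$. Moreover, two consecutive integers in $\Gamma(I,J)$ receive opposite signs. This proves:

**Lemma 3.** If every nonempty intersection of a circuit of $N$ with a cocircuit of $M$ contains two consecutive integers, then $(M,N)$ is a positively oriented flag matroid.

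## 3. Arbitrary rank difference

Theorems A and B both rest on the following lemma.

**Lemma 4.** Let $M,N$ be positroids with $d\ge0$ and $M\not\le_qN$. Then there are pairwise disjoint nonempty arcs $X_1,\dots,X_p,Y_1,\dots,Y_q$, with $p+q\le d+1$, such that

(a) the $X_i$ are skew in $M$, and the $Y_j$ are skew in $N^*$;

(b) $\Delta\bigl(\bigcup_i X_i\bigr)+\Delta^*\bigl(\bigcup_j Y_j\bigr)\ge d+1$.

*Proof.* Choose a circuit $C$ of $N$ and a cocircuit $D$ of $M$ with $C\cap D=\{e\}$. Colour $C\setminus\{e\}$ red and $D\setminus\{e\}$ blue.

Read $E\setminus\{e\}$ as a line, starting just after $e$. Extend the colouring to the whole line so that every maximal monochromatic run contains an element that was already coloured. If no element was coloured, make the whole line red. Let $\mathcal R$ be the set of runs.

Two distinct red runs are separated on one side by $e$ and on the other by a blue run. So they are separated on both sides by elements of $D$. A circuit of $M$ consisting of red elements is disjoint from $D$, and by Lemma 1 it lies in a single run. Hence the red runs are skew in $M$.

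In the same way, two distinct blue runs are separated on both sides by elements of $C$. A cocircuit of $N$ consisting of blue elements therefore lies in a single run. Hence the blue runs are skew in $N^*$.

For $\mathcal U\subseteq\mathcal R$, let $X_{\mathcal U}$ be the union of its red runs and $Y_{\mathcal U}$ the union of its blue runs. Define
$$\Phi(\mathcal U)=\Delta(X_{\mathcal U})+\Delta^*(Y_{\mathcal U})
=r_N(X_{\mathcal U})+r_{M^*}(Y_{\mathcal U})-r_M(X_{\mathcal U})-r_{N^*}(Y_{\mathcal U}).$$
The first two rank terms are submodular in $\mathcal U$. The last two are additive, by skewness. So $\Phi$ is an integer-valued submodular function with $\Phi(\emptyset)=0$.

Let $X=X_{\mathcal R}$. Since $C\setminus\{e\}\subseteq X\subseteq E\setminus D$, we have $e\in\operatorname{cl}_N(X)$ and $e\notin\operatorname{cl}_M(X)$. Hence $\Delta(X\cup\{e\})=\Delta(X)-1$. By (3),
$$\Phi(\mathcal R)=\Delta(X)+d-\Delta(X\cup\{e\})=d+1.$$

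Submodularity gives
$$\Phi(\mathcal R)-\Phi(\mathcal U)\le\sum_{I\in\mathcal R\setminus\mathcal U}\bigl(\Phi(\mathcal U\cup\{I\})-\Phi(\mathcal U)\bigr).$$
So whenever $\Phi(\mathcal U)\le d$, adding some single run increases $\Phi$ by at least one. Starting from $\emptyset$, we reach $\Phi(\mathcal U)\ge d+1$ after at most $d+1$ steps. The runs in this $\mathcal U$ satisfy (a) and (b). ∎

**Proof of Theorem B.** If $M\le_qN$, then (2) holds because $X\subseteq E\setminus Y$. If $M\not\le_qN$, then by (3) the arcs from Lemma 4 violate (2).

For sharpness, take $N=U_{d+1,2d+2}$. Let $M$ be the rank-one positroid whose set of loops is the set $O$ of odd elements. Then $\Delta(X)=\min(|X|,d+1)$ if $X\subseteq O$, and $\Delta(X)=\min(|X|,d+1)-1$ otherwise. Since $\Delta(O)>\Delta(E)$, we have $M\not\le_qN$.

On the other hand, $X\subseteq X'$ and $\Delta(X)>\Delta(X')$ force $X\subseteq O$ and $|X|=d+1$. So $X=O$, which is not a union of fewer than $d+1$ arcs. ∎

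The number $d+1$ was suggested by the criterion of [CFGSZ] for uniform $N$, which involves unions of $d+1$ arcs of the form $[t,f_M(t)]$.

## 4. Elementary quotients

**Proof of Theorem A.** Let $M$ be the positroid of $\rho_A(\pi)$, and let $g$ be its affine permutation. Note that $b_{i+\ell}=b_i+n$ and $c_{i+\ell}=c_i+n$.

*Step 1: (A1) is necessary.* The functions $g$ and $f$ agree on $A$. By the definition of $\rho_A$, the value $g(b_{i+1})$ is the integer in $[b_{i+1},b_{i+1}+n-1]$ congruent to $c_i$. We have
$$b_{i+1}-n\le b_i\le c_i\le b_i+n<b_{i+1}+n.$$
So $g(b_{i+1})=c_i$ if $c_i\ge b_{i+1}$, and $g(b_{i+1})=c_i+n$ otherwise. Summing over a period and using (1) gives
$$\operatorname{rank}M=k-1+\#\{i\in[1,\ell]: c_i<b_{i+1}\}.$$
Thus $M$ has rank $k-1$ exactly when $b_{i+1}\le c_i$ for all $i$. In that case $g(b_{i+1})=c_i$ for all $i$.

If also $M\le_qN$, then containment of closures gives $g\le f$. Hence $c_i\le c_{i+1}$, and the inequality is strict because $f$ is injective. So (A1) is necessary.

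From now on assume (A1). In particular, $d=1$.

*Step 2: the values of $\Delta$ on arcs.* Define the arcs
$$J_i=[b_{i+1},c_i],\qquad H_i=(b_i,c_i),\qquad K_i=E\setminus H_i=[c_i,b_i+n].$$
Let $I=[a,b]$ be an arc, and choose $i$ with $b_i<a\le b_{i+1}$. By (1),
$$\begin{aligned}
\Delta(I)&=\#\{t\ge a: g(t)\le b\}-\#\{t\ge a: f(t)\le b\}\\
&=\#\{j\ge i: c_j\le b\}-\#\{j\ge i+1: c_j\le b\}.
\end{aligned}$$
So $\Delta(I)=1$ if $c_i\le b$, and $\Delta(I)=0$ otherwise. In the first case $I\supseteq J_i$, and in the second $I\subseteq H_i$.

Since the $c_i$ increase, this formula shows that $\Delta$ is weakly increasing under inclusion of arcs. It also gives $\Delta(J_i)=1$ and $\Delta(H_i)=0$. Using (3), we conclude:

$(*)$ On arcs, $\Delta$ and $\Delta^*$ take values in $\{0,1\}$. We have $\Delta(I)=1$ exactly when $I$ contains some $J_i$, and $\Delta^*(I)=1$ exactly when $I$ contains some $K_i$.

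*Step 3: reduction to pairs.* We claim that $M\le_qN$ if and only if both of the following hold:

**(S2)** no two disjoint arcs $J_i,J_j$ are skew in $N$;

**(S3)** no two disjoint arcs $K_i,K_j$ are skew in $M^*$.

If (S2) fails, then $\Delta(J_i\cup J_j)\ge\Delta(J_i)+\Delta(J_j)=2>\Delta(E)$. If (S3) fails, then similarly $\Delta^*(K_i\cup K_j)\ge2$, so $\Delta(E\setminus(K_i\cup K_j))<0=\Delta(\emptyset)$. In either case $M\not\le_qN$.

Conversely, suppose $M\not\le_qN$. Lemma 4 gives at most two arcs, and by $(*)$ it gives exactly two. There are three cases.

- *The arcs are $X_1,Y_1$.* Then $\Delta(X_1)=1$ and $\Delta(E\setminus Y_1)=0$. Since $X_1\subseteq E\setminus Y_1$, this contradicts monotonicity on arcs.
- *The arcs are $X_1,X_2$.* They are skew in $M$, so
$$2\le\Delta(X_1\cup X_2)=\Delta(X_1)+\Delta(X_2)-\bigl(r_N(X_1)+r_N(X_2)-r_N(X_1\cup X_2)\bigr).$$
Hence $\Delta(X_1)=\Delta(X_2)=1$, and $X_1,X_2$ are skew in $N$. By $(*)$ each contains one of the $J_i$, so (S2) fails.
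- *The arcs are $Y_1,Y_2$.* The same computation with $\Delta^*$ shows that they are skew in $M^*$ and that each contains one of the $K_i$. So (S3) fails.

This proves the claim.

*Step 4: translation into (A2) and (A3).* By periodicity it suffices to consider $i<j<i+\ell$.

The arcs $J_i,J_j$ are disjoint exactly when $c_i<b_{j+1}$ and $c_j<b_{i+1}+n$. The complements of the two gaps between them are then $[b_{i+1},c_j]$ and $[b_{j+1},c_i+n]$. By Lemma 2, the arcs fail to be skew in $N$ exactly when the inequality in (A2) holds. So (S2) is equivalent to (A2).

The arcs $K_i,K_j$ are disjoint exactly when $b_j<c_i$ and $b_i+n<c_j$. The gaps between them are then
$$G_1=(b_j,c_i)\subseteq H_i,\qquad G_2=(b_i+n,c_j)\subseteq H_j.$$
By (4), the arcs $K_i,K_j$ fail to be skew in $M^*$ exactly when
$$r_M(G_1\cup G_2)<r_M(H_i)+r_M(H_j)-(k-1).$$
By Lemma 2, this is equivalent to
$$r_M(G_1)+r_M(G_2)<r_M(H_i)+r_M(H_j)-(k-1).$$
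By Step 2, $r_M=r_N$ on all four of these arcs. So this is the inequality in (A3), and (S3) is equivalent to (A3).

Finally, every positroid that is an elementary quotient of $N$ arises from some $A$, by [CFGSZ, Theorem 3.4]. The set $A$ is unique, because (A1) gives $A=\{t\in[n]: g(t)=f(t)\}$. ∎

**Example.** The running example of [RY] is $\pi=5\,1\,\underline3\,9\,2\,7\,6\,4\,8$. Here
$$(f(1),\dots,f(9))=(5,10,12,9,11,7,15,13,17),\qquad k=6.$$

Take $[9]\setminus A=\{4,7\}$. Condition (A1) holds, (A2) reads $3+3+6>6+4$, and (A3) reads $3+5\ge6+1+1$. So this shift gives a quotient. It is not in the list of [RY], whose shifts of this $\pi$ never move position $7$.

For $[9]\setminus A=\{2,7\}$, condition (A1) again holds. But (A3) would require $5+5\ge6+2+3$, so this shift does not give a quotient.

## 5. Hardness

We now prove Theorem C. Both problems are in coNP. Ranks are computable in polynomial time, so a failure of monotonicity of $\Delta$, or a violated sign relation, can be verified in polynomial time. For hardness we use two reductions.

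### 5.1. A choice problem on two pages

An instance of **Two-Page Choice** consists of:

- nodes $1,\dots,m$;
- for each node, a set of allowed directions contained in $\{\mathrm{UL},\mathrm{UR},\mathrm{DL},\mathrm{DR}\}$ (up-left, up-right, down-left, down-right);
- a set of *upper* edges and a set of *lower* edges $(u,v)$, with $u<v$.

Each of the two edge sets is noncrossing: it contains no pair $(u,v),(u',v')$ with $u<u'<v<v'$.

An upper edge $(u,v)$ leaves $u$ in direction UR and leaves $v$ in direction UL. A lower edge leaves $u$ in direction DR and leaves $v$ in direction DL. A node *selects* all edges that leave it in its chosen direction. A *solution* is a choice of one allowed direction at every node such that no edge is selected by both of its ends.

**Lemma 5.** Two-Page Choice is NP-hard.

*Proof.* We reduce from planar monotone rectilinear 3-SAT, which de Berg and Khosravi [dBK] proved NP-complete. In that problem each clause has at most three literals, all positive or all negative. The input includes a drawing without crossings in which the variables are disjoint segments of a horizontal line, the positive clauses lie above it, and the negative clauses lie below it. Each clause is joined to its variables by vertical legs.

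Create one node for each variable and one for each occurrence of a variable in a clause. Go through the variables from left to right. For each variable $x$, list first its positive occurrences, then the node $x$, then its negative occurrences. Occurrences of the same sign are listed in the left-to-right order of their legs.

The upper edges join consecutive occurrences within each positive clause, and join each $x$ to each of its negative occurrences. The lower edges join consecutive occurrences within each negative clause, and join each $x$ to each of its positive occurrences.

The upper clause edges do not cross each other, because the drawing has no crossings. An upper edge at $x$ spans only $x$ and negative occurrences of $x$, so it crosses no upper edge. The lower edges are noncrossing for the same reasons.

At a variable node, allow UR, meaning true, and DL, meaning false. The variable then selects exactly the edges to its false literals. At an occurrence, allow the directions in which its edges leave. These directions are distinct, so each occurrence selects exactly one edge.

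A clause with $s$ occurrences has only $s-1$ clause edges. So in a solution, one of its occurrences selects the edge to its variable, and that literal is true.

Conversely, given a satisfying assignment, choose a true literal in each clause and let it select the edge to its variable. Let every other occurrence in the clause select the clause edge leading towards the chosen literal. This is a solution. ∎

### 5.2. Construction of the positroids

Fix an instance of Two-Page Choice. A *cell* is a pair of consecutive elements of the ground set. Give each node $v$ a block of $21$ consecutive cells, divided into seven consecutive groups:

| group | $\mathrm{UL}_v$ | $\mathrm{U0}_v$ | $\mathrm{UR}_v$ | $\mathrm Z_v$ | $\mathrm{DL}_v$ | $\mathrm{D0}_v$ | $\mathrm{DR}_v$ |
|---|---|---|---|---|---|---|---|
| number of cells | 3 | 4 | 3 | 1 | 3 | 4 | 3 |

The ground set $E$ consists of these blocks in order, followed by one extra element $e$. Thus $n=42m+1$.

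We partition each block into $14$ intervals in two ways.

- The *upper items* at $v$ are three *big* items $\mathrm{UL}_v,\mathrm{U0}_v,\mathrm{UR}_v$ and eleven *small* items, namely the remaining cells.
- The *lower items* at $v$ are three big items $\mathrm{DL}_v,\mathrm{D0}_v,\mathrm{DR}_v$ and eleven small items, namely the remaining cells.

Define a matroid $F$ whose elements are the upper items, in their natural order, followed by $e$. A set is independent if it obeys the following capacities.

1. It contains at most $7$ of the small items at each node.
2. For each upper edge $(u,v)$, it contains at most $8(v-u)$ items of the interval from $\mathrm{UR}_u$ to $\mathrm{UL}_v$, ends included.
3. It contains no item $\mathrm{UL}_v$ or $\mathrm{UR}_v$ whose direction is disallowed at $v$.
4. It has at most $8m$ elements in total, counting $e$.

All the constrained sets are intervals. Any two are nested or disjoint, because the edges are noncrossing and $\mathrm{UL}_v$ precedes $\mathrm{UR}_v$. Capacities on such a laminar family define a matroid. Each constrained interval has rank at most its capacity, so (P2) shows that $F$ is a positroid.

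Define a positroid $G$ in the same way on the lower items and $e$. Use the lower edges, and replace UL and UR by DL and DR.

Take a nonnegative matrix representing $F^*$. Repeat the column of each item once for each element of $E$ in that item, and keep the column of $e$ once. Repeating columns consecutively preserves nonnegativity of the maximal minors. So the result represents a positroid on $E$, which we call $N^*$. Construct $M$ from $G^*$ in the same way. By (P1), both $M$ and $N$ are positroids.

Cocircuits are the minimal nonempty supports of vectors in the row space. Therefore:

- the circuits of $N$ are obtained from the circuits of $F$ by expanding each item into its elements;
- the cocircuits of $M$ are obtained in the same way from the circuits of $G$.

We have $\operatorname{rank}M\le14m+1<28m\le\operatorname{rank}N$. Ranks in $F$ and $G$ can be computed greedily. The rank of a set in $N^*$ is the $F^*$-rank of the set of items it meets, with $e$ treated as an item, and similarly for $M$. So both decorated permutations are computable in polynomial time.

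### 5.3. Correctness

A circuit of $N$ meets a cocircuit of $M$ in a union of cells, possibly together with $e$. If this intersection is ever $\{e\}$, then $M\not\le_qN$, and $(M,N)$ is not a positively oriented flag matroid. If it is never $\{e\}$, then by Lemma 3 the pair is a positively oriented flag matroid, and $M\le_qN$.

Only capacity 4 involves $e$. So the circuits of $F$ through $e$ are exactly the sets $X\cup\{e\}$, where $X$ is an independent set of $8m$ upper items. The same holds for $G$. Theorem C therefore follows from Lemma 5 and the next lemma.

**Lemma 6.** The instance has a solution if and only if there are an $F$-independent set $X$ of $8m$ upper items and a $G$-independent set $Y$ of $8m$ lower items that cover no common cell.

*Proof.* First suppose that a set of upper items has exactly one big item and seven small items at every node. The interval of an upper edge $(u,v)$ consists of its two end items, the small items of $v-u$ nodes, and the big items of $v-u-1$ nodes. Apart from the two ends, the set therefore has
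$$7(v-u)+(v-u-1)=8(v-u)-1$$
items in this interval. Hence:

$(\dagger)$ For such a set, capacity 2 says exactly that $\mathrm{UR}_u$ and $\mathrm{UL}_v$ are not both present.

The corresponding statement holds for lower items and lower edges.

*From $X,Y$ to a solution.* At a node $v$, let $\alpha$ be the number of big items of $X$, and let $\gamma$ be the number of small items of $Y$. These items are disjoint and lie in the first eleven cells of the block. So
$$3\alpha+\gamma\le11,\qquad \gamma\le7.$$
It follows that $\alpha+\gamma\le8$, with equality only for $(\alpha,\gamma)=(1,7)$.

The same bound applies to the big items of $Y$ and the small items of $X$, which lie in the last eleven cells. Since $|X|+|Y|=16m$, all $2m$ bounds are attained. Thus each of $X$ and $Y$ has one big item and seven small items at every node.

If $\mathrm{U0}_v\in X$, then only seven of the first eleven cells remain, so $\mathrm Z_v\in Y$. Likewise, $\mathrm{D0}_v\in Y$ forces $\mathrm Z_v\in X$. These cannot both happen.

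So at least one of the two big items used at $v$ is named by a direction. Choose such a direction for $v$. It is allowed by capacity 3. By $(\dagger)$, no edge is selected by both ends.

*From a solution to $X,Y$.* Suppose $v$ chooses UL or UR.

- Put into $X$ the big item of that name, and the seven cells of $\mathrm Z_v\cup\mathrm{DL}_v\cup\mathrm{DR}_v$.
- Put into $Y$ the big item $\mathrm{D0}_v$, and the seven unused cells of $\mathrm{UL}_v\cup\mathrm{U0}_v\cup\mathrm{UR}_v$.

If $v$ chooses DL or DR, exchange the roles of U and D, and of $X$ and $Y$.

The resulting sets have $8m$ items each and cover no common cell. They obey capacities 1, 3 and 4 by construction, and capacity 2 by $(\dagger)$. ∎

## 6. Two examples of rank difference two

**Proof of Theorem D(i).** Let $N=U_{4,6}$. Let $M$ be the rank-two positroid with parallel classes $\{1,2\},\{3,4\},\{5,6\}$. A cocircuit of $M$ is a union of two classes, and a circuit of $N$ omits only one element. Their intersection therefore contains a class. By Lemma 3, $(M,N)$ is a positively oriented flag matroid.

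Suppose $V\subset W$ is a nonnegative representation. Let $v_1,\dots,v_6$ be the columns of a matrix for $V$. Nonnegativity implies that parallel columns are positive multiples of each other, and that $v_3$ is a positive combination of $v_1$ and $v_5$. After rescaling the coordinates of $\mathbb R^6$ by positive numbers, we may assume
$$V=\operatorname{span}\{(1,1,1,1,0,0),\ (0,0,1,1,1,1)\}.$$

All Plücker coordinates of $W$ are positive. By the complementary minor formula, $W^\perp$ is the row space of a $2\times6$ matrix with columns $(-1)^tx_t$, where $\det(x_s,x_t)>0$ for $s<t$. Orthogonality to $V$ gives
$$x_2-x_1=x_3-x_4=x_6-x_5=:z.$$
Hence
$$\begin{aligned}
\det(x_1,z)&=\det(x_1,x_2)>0,\\
\det(x_3,z)&=-\det(x_3,x_4)<0,\\
\det(x_5,z)&=\det(x_5,x_6)>0.
\end{aligned}$$
But $\det(x_1,x_5)\,x_3=\det(x_3,x_5)\,x_1+\det(x_1,x_3)\,x_5$. So $x_3$ is a positive combination of $x_1$ and $x_5$, which contradicts these three signs. ∎

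This example was suggested by Grassmann convexity [SSS], which bounds the number of tangent lines of a convex space curve that can meet a given line.

**Proof of Theorem D(ii).** Let $N=U_{5,8}$. Obtain $M$ from $U_{3,4}$ by doubling each column, so that its parallel classes are $P_i=\{2i-1,2i\}$ for $1\le i\le4$. Every proper flat of $M$ has at most four elements, so $M\le_qN$.

Suppose $L$ is a positroid of rank $4$ with $M\le_qL\le_qN$. Then $r_N-1\le r_L\le r_M+1$, so
$$r_L(P_i\cup P_j)=3\qquad(i\ne j). \tag{5}$$
The set $P_1\cup P_3$ is a flat of $M$, hence of $L$. By (5) it is a dependent hyperplane of $L$, and $P_2\cup P_4$ is a cocircuit. By Lemma 1, a circuit inside $P_1\cup P_3$ lies in $P_1$ or in $P_3$.

So one of $P_1,P_3$ is dependent in $L$. By symmetry, so is one of $P_2,P_4$. The union of these two pairs has rank at most $2$, contradicting (5). ∎

We have not characterized the nonnegatively representable pairs of rank difference at least two. Theorem D(i) shows that the sign conditions, which suffice for consecutive ranks, do not suffice there.
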